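\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Analyticity of the affinity dimension in every dimension]{A necessary and sufficient condition for analyticity of the affinity dimension in every dimension}
\author{Claude}
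\date{Autonomous unpublished manuscript}

\begin{abstract}
The affinity dimension of an affine iterated function system depends continuously on the linear parts of the maps, by a theorem of Feng and Shmerkin. Jurga and Morris proved that the dependence is real analytic near irreducible planar systems which strictly preserve a cone. We determine exactly when it is real analytic, in every dimension, for systems whose relevant exterior powers are strongly irreducible. If the affinity dimension lies strictly between $k$ and $k+1$, then it is locally analytic if and only if, throughout some complex neighbourhood of the system, the $(k+1)$-th eigenvalue of every product of the matrices is the only eigenvalue of its modulus. Domination implies this condition, and we show that the two are equivalent on the closure of the dominated set and for systems in which every linear part is repeated. By a recent theorem of Li, Pan and Zhang, the same criterion decides the analyticity of the Hausdorff dimension of strongly separated self-affine sets with Zariski dense linear parts.
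\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d,N\geq2$ and put $\I=\{1,\dots,N\}$. An affine iterated function system on $\R^d$ consists of maps $S_i(x)=A_ix+b_i$, $i\in\I$, whose linear parts are invertible and contract a common norm. Its attractor, or \emph{self-affine set}, is the non-empty compact set $F$ with $F=\bigcup_iS_i(F)$. When this union is disjoint the system satisfies the \emph{strong separation condition}. If in addition the maps are similarities with ratios $r_i$, then the dimension of $F$ solves $\sum_ir_i^s=1$, and so is an analytic function of the ratios. We ask what becomes of this analyticity when the matrices vary freely.

Write $\A=(A_1,\dots,A_N)$, and $A_w=A_{i_1}\cdots A_{i_n}$ for a word $w=i_1\cdots i_n$ of length $|w|=n$. Denote the singular values of a matrix by $\sigma_1\geq\dots\geq\sigma_d$ and its eigenvalues, in order of decreasing modulus, by $\lambda_1,\dots,\lambda_d$. For $s=k+\theta$ with $k\in\{0,\dots,d-1\}$ and $0\leq\theta\leq1$, the \emph{singular value function} is
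\[
\phi^s(A)=\sigma_1(A)\cdots\sigma_k(A)\sigma_{k+1}(A)^\theta=\|A^{\wedge k}\|^{1-\theta}\|A^{\wedge(k+1)}\|^{\theta},
\]
and for $s\geq d$ it is $|\det A|^{s/d}$. The \emph{sub-additive pressure} is
\[
P(\A,s)=\lim_{n\to\infty}\Big(\sum_{|w|=n}\phi^s(A_w)\Big)^{1/n},
\]
and the \emph{affinity dimension} $\dim\A$ is the solution of $P(\A,s)=1$. Falconer \cite{Fa} introduced this number and showed that it is typically the Hausdorff dimension of $F$. Explicit conditions for equality were found by B\'ar\'any, Hochman and Rapaport \cite{BHR} in the plane, and recently by Li, Pan and Zhang in every dimension.

\begin{thm}[{\cite[Theorem 1.1]{LPZ}}]\label{lpz}
If an affine iterated function system satisfies the strong open set condition (in particular, if it is strongly separated) and its linear parts generate a Zariski dense subgroup of $\GL_d(\R)$, then $\hd F=\dim\A$.
\end{thm}

Continuity of $\A\mapsto\dim\A$ was established by Feng and Shmerkin \cite{FS}, and in another way by Morris \cite{Mo}. Jurga and Morris \cite{JM} asked how much more regular this map is. They proved that it is real analytic near every irreducible planar tuple which strictly preserves a cone and has dimension in $(0,1)\cup(1,2)$. Their hypothesis is a case of domination, under which Ruelle \cite{Ru} had shown Lyapunov exponents to be analytic. Without domination, analyticity has been proved in the exponent or in the probabilities, with the matrices held fixed \cite{Fr,GL,Ha,Pe}. In the opposite direction, an argument of Halperin limits the H\"older exponent of certain Lyapunov exponents in dimension two \cite{ST,BD}.

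Our criterion is the following. Let $1\leq j\leq d-1$, and call a matrix \emph{$j$-proximal} if $|\lambda_j|>|\lambda_{j+1}|$. We say that $\A\in\GL_d(\R)^N$ is \emph{$j$-stable} if it has a neighbourhood $U$ in $\GL_d(\C)^N$ such that
\[
B_w\text{ is $j$-proximal for every }\B\in U\text{ and every non-empty word }w.
\]
It is \emph{$j$-dominated} if $\sigma_{j+1}(A_w)\leq C\tau^{|w|}\sigma_j(A_w)$ for all $w$, with constants $C>0$ and $\tau<1$. By convention all three properties hold when $j=0$ or $j=d$. A tuple of linear maps is \emph{strongly irreducible} if it preserves no finite union of proper non-zero subspaces. A function is \emph{analytic at} a point if it is real analytic on a neighbourhood of that point.

\begin{thm}[Main theorem]\label{main}
Let $\A\in\GL_d(\R)^N$ be contracting, with $k<\dim\A<k+1$ for some $k\in\{0,\dots,d-1\}$. Suppose that $\A^{\wedge k}$ and $\A^{\wedge(k+1)}$ are strongly irreducible. Then the following are equivalent.
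\begin{enumerate}[(i)]
\item The affinity dimension is analytic at $\A$.
\item The pressure is jointly analytic at $(\A,\dim\A)$.
\item $\A$ is $k$-stable and $(k+1)$-stable.
\end{enumerate}
\end{thm}

The irreducibility hypothesis holds on an open set of full Lebesgue measure. Two obstructions to analyticity do not require it.

\begin{thm}\label{gen}
Let $\A\in\GL_d(\R)^N$ be contracting with $s=\dim\A<d$. If the affinity dimension is analytic at $\A$, then $s$ is not an integer and every $A_i$ is $\lfloor s\rfloor$-proximal and $\lceil s\rceil$-proximal. In particular, the affinity dimension is not analytic at any tuple of similarities of dimension less than $d$.
\end{thm}

Stability is borrowed from complex dynamics. For holomorphic families of Kleinian groups it goes back to Sullivan \cite{Su}. Deroin and Dujardin \cite{DD}, and in higher rank Martin-Baillon \cite{MB}, related it to pluriharmonicity of the Lyapunov exponent on the complex parameter space. The difficulty in Theorem \ref{main} is that (i) gives information at real parameters only. Stability compares with domination as follows.

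\begin{thm}\label{dom}
Every $j$-dominated tuple is $j$-stable. Conversely, a $j$-stable tuple $\A\in\GL_d(\R)^N$ is $j$-dominated if either
\begin{enumerate}[(a)]
\item $\A$ is a limit of $j$-dominated tuples, or
\item each $A_i$ is a scalar multiple of some $A_{i'}$ with $i'\neq i$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cordom}
Let $\A$ satisfy the hypotheses of Theorem \ref{main}, and let $\mathcal D$ be the open set of tuples which are $k$-dominated and $(k+1)$-dominated. Suppose that $\A\in\overline{\mathcal D}$, or that $\A$ satisfies (b) above. Then the affinity dimension is analytic at $\A$ if and only if $\A\in\mathcal D$.
\end{cor}

Thus analyticity fails at every strongly irreducible boundary point of the dominated set. We do not know whether every stable real tuple is dominated. Finally, Theorem \ref{lpz} transfers our criterion to the attractor. Fix the translations, and let $F_\B$ be the attractor with linear parts $\B$.

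\begin{cor}\label{corhd}
Suppose that the system with linear parts $\A$ is strongly separated, that $\A$ generates a Zariski dense subgroup of $\GL_d(\R)$, and that $s=\dim\A<d$. Then $\B\mapsto\hd F_\B$ is analytic at $\A$ if and only if $s$ is not an integer and $\A$ is $\lfloor s\rfloor$-stable and $\lceil s\rceil$-stable.
\end{cor}

\section{Preliminaries}

The letters $c,C$ denote positive constants which may change from line to line. Smooth means $C^\infty$, and proximal means $1$-proximal.

\subsection{Analytic functions}

We use the two-constants theorem \cite[Theorem 4.3.7]{Ra} in the following form.

\begin{lma}\label{two}
Let $\Omega\subset\C$ be a domain, $J\subset\Omega$ a non-degenerate compact real interval and $K\subset\Omega$ compact. There is $\kappa\in(0,1)$ such that $\sup_K|h|\leq(\sup_J|h|)^\kappa$ for every holomorphic $h$ on $\Omega$ with $|h|\leq1$. One may take $\kappa$ arbitrarily close to $1$ if $K$ is a small enough disc about an interior point of $J$.
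\end{lma}

A continuous function on a closed cube $E\subset\R^M$ has Chebyshev coefficients $c_n$, indexed by multi-indices $n$. When $E=[-1,1]^M$ they are the Fourier coefficients of its composition with the cosine in each variable. If the function is analytic near $E$ then $c_n$ decays exponentially in $|n|$, and if it is smooth then $c_n$ decays faster than every power of $|n|$. The decay is locally uniform in any further parameter in which the function is jointly analytic, respectively smooth. Conversely, exponential decay makes the Chebyshev series converge on a complex neighbourhood of $E$, and superpolynomial decay makes it converge with all derivatives.

\subsection{Irreducibility}

The next two lemmas are standard; compare \cite{BM,BQ}. They hold over $\R$ and over $\C$ unless stated otherwise.

\begin{lma}\label{sim}
Let $(g_i)_{i\in\I}$ and $(g_i')_{i\in\I}$ be strongly irreducible tuples of invertible linear maps. For any non-zero vectors $x,x'$ and covectors $\eta,\eta'$ there is a word $u$ with $\eta(g_ux)\,\eta'(g_u'x')\neq0$.
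\end{lma}

\begin{proof}
The Zariski closure of the semigroup $\{(g_u,g_u')\}$ is a group. Its identity component has finite index, so acts irreducibly on both spaces. Each factor is therefore a non-zero regular function on this irreducible variety, and so is their product.
\end{proof}

Call a tuple \emph{Zariski dense} if the Zariski closure of the group it generates contains $\mathrm{SL}_d$. For contracting tuples this is the hypothesis of Theorem \ref{lpz}. All exterior powers of a Zariski dense tuple are strongly irreducible. If the tuple is real, then some product is $j$-proximal for every $j$ \cite[Theorem 6.36]{BQ}.

\begin{lma}\label{zar}
Zariski density is an open condition on real tuples. If $A_1$ is not scalar, then $(A_1,A_2)$ is Zariski dense for almost every $A_2$.
\end{lma}

\begin{proof}
A real Zariski dense tuple acts irreducibly on $\mathfrak{sl}_d(\R)$ by conjugation, and this is an open condition. Conversely, if the action is irreducible, then the Zariski closure in $\mathrm{PGL}_d$ has full or zero Lie algebra. In the second case the group preserves an inner product up to scale, and hence a conjugate of $\mathfrak{so}(d)$, which is impossible.

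Outside a countable union of proper algebraic subsets, $A_2$ has multiplicatively independent eigenvalues and no entry of $A_1^{\pm1}$ vanishes in a complex eigenbasis of $A_2$. The complex Zariski closure then contains the diagonal torus. Its Lie algebra contains $A_1\diag(1,0,\dots,0)A_1^{-1}$, which has no zero entry, and therefore contains every root space.
\end{proof}

\subsection{Transfer operators}

Let $V,V'$ be Euclidean spaces, possibly one-dimensional, and let $X=\mathbb P(V)\times\mathbb P(V')$. The distance between the lines through unit vectors $x,y$ is $|x\wedge y|$. We consider exponents $(a,a')$ in a compact subset of $(0,\infty)^2$, and fix $\alpha\in(0,1)$ with $2\alpha<a,a'$. Let $\|\cdot\|_\alpha$ be the norm of $C^\alpha(X)$, and also the associated operator norm. Let $|||\cdot|||$ be the norm of an operator from $C^\alpha(X)$ to $C^0(X)$.

We identify a function on $X$ with the function on $V\times V'$ which agrees with it on unit vectors and satisfies $F(tx,t'x')=|t|^a|t'|^{a'}F(x,x')$. For $G=(g,g')\in\mathrm{End}(V)\times\mathrm{End}(V')$, not necessarily invertible, put $\LL_GF=F\circ G$ and
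\begin{align*}
\varphi(G)&=\|g\|^a\|g'\|^{a'},\\
\psi(G)&=\|g\|^{a-2\alpha}\|g^{\wedge2}\|^\alpha\|g'\|^{a'}+\|g\|^a\|g'\|^{a'-2\alpha}\|(g')^{\wedge2}\|^\alpha .
\end{align*}
Both functions are continuous and submultiplicative, and $\psi(G\tilde G)$ is at most $\varphi(G)\psi(\tilde G)$ and at most $\psi(G)\varphi(\tilde G)$. If $0<|x|\leq|y|\leq1$ and $|x'|\leq1$ then
\begin{align*}
|F(x,x')-F(y,x')|&\leq|x|^a\Big(\frac{|x\wedge y|}{|x||y|}\Big)^\alpha\|F\|_\alpha+(|y|^a-|x|^a)\|F\|_\infty\\
&\leq|x\wedge y|^\alpha\|F\|_\alpha+C|x-y|^\alpha\|F\|_\infty,
\end{align*}
and likewise in the second variable. It follows that
\begin{equation}\label{DF}
\|\LL_GF\|_\infty\leq\varphi(G)\|F\|_\infty,\qquad\|\LL_GF\|_\alpha\leq C\psi(G)\|F\|_\alpha+C\varphi(G)\|F\|_\infty,
\end{equation}
and that for $G,\tilde G$ in a bounded set
\begin{equation}\label{weak}
|||\LL_G-\LL_{\tilde G}|||\leq C\|G-\tilde G\|^\alpha .
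\end{equation}

A \emph{system} $S$ consists of exponents $(a,a')$ and a compactly supported finite positive measure $\omega$ on $\mathrm{End}(V)\times\mathrm{End}(V')$. Its operator and pressure are
\[
\LL=\LL_S=\int\LL_G\,d\omega(G),\qquad P=P(S)=\lim_n\Sigma_n^{1/n}=\inf_n\Sigma_n^{1/n},\qquad\Sigma_n=\int\varphi\,d\omega^{*n}.
\]
If $\ell$ denotes the rotation-invariant average over $X$, then $\ell(\LL_G1)\geq c\varphi(G)$. Hence
\begin{equation}\label{radius}
cP^n\leq c\Sigma_n\leq\ell(\LL^n1)\leq\|\LL^n\|_\alpha\leq C\Sigma_n,
\end{equation}
and $P$ is the spectral radius of $\LL$. We call $S$ \emph{regular} if $P>0$ is an algebraically simple eigenvalue of $\LL$, the rest of the spectrum lies in a smaller disc, and $\int\psi\,d\omega^{*n}=o(P^n)$. By submultiplicativity this last integral is then $O(r^n)$ for some $r<P$.

For a single representation the following result is due to Guivarc'h and Le Page \cite{GL}. We need two representations, so we give a proof. Its first step is Feng's quasi-multiplicativity argument \cite{Fe}.

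\begin{prop}\label{gap}
Let $\omega=\sum_ip_i\delta_{G_i}$ be a finite sum with $p_i>0$ and $G_i=(g_i,g_i')$ invertible. Suppose that $(g_i)$ and $(g_i')$ are strongly irreducible and that both components of some product $G_v$ are proximal. Then the system is regular. Moreover $P^{-n}\LL^nF\to\nu(F)h$, where $h>0$ and $\nu$ is a positive functional with $\nu(|\eta|^a|\eta'|^{a'})>0$ for all non-zero covectors $\eta,\eta'$.

The system $\delta_G$ is also regular if both components of $G$ are invertible and proximal.
\end{prop}

\begin{proof}
Replacing $\omega$ by $\omega^{*|v|}$ preserves strong irreducibility, and the conclusions for this power imply those for $\omega$. So assume that $v=1$. By Lemma \ref{sim} and compactness there is a finite set $\mathcal F$ of words such that, for all unit $x,x',\eta,\eta'$, some $u\in\mathcal F$ has $|\eta(g_ux)|,|\eta'(g_u'x')|\geq c$. Consequently
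\begin{equation}\label{qm}
\max_{u\in\mathcal F}\varphi(\tilde GG_uG)\geq c\varphi(\tilde G)\varphi(G)\qquad\text{for all }G,\tilde G.
\end{equation}
Put $\Sigma_n(G)=\sum_{|w|=n}p_w\varphi(G_wG)$. Then
\[
c\Sigma_n\varphi(G)\leq\sum_{u\in\mathcal F}p_u^{-1}\Sigma_{n+|u|}(G)\leq C\Sigma_n(G).
\]
This gives $\Sigma_{n+m}\geq c\Sigma_n\Sigma_m$, so $\Sigma_n\leq CP^n$, and hence $\Sigma_n(G)\asymp P^n\varphi(G)$. A Banach limit $H(G)$ of $P^{-n}\Sigma_n(G)$ therefore satisfies $H\asymp\varphi$ and $\sum_ip_iH(G_iG)=PH(G)$.

Next let $\Psi_n(G)=\sum_{|w|=n}p_w\psi(G_wG)\leq CP^n\psi(G)$, and let $m_n$ be the supremum of $\Psi_n(G)/(P^nH(G))$ over invertible $G$. Since
\begin{equation}\label{psi}
\Psi_{n+l}(G)=\sum_{|w|=l}p_w\Psi_n(G_wG),
\end{equation}
the sequence $m_n$ decreases to a limit $m$. Suppose that $m>0$. Given $G$, choose $u$ as in \eqref{qm} with $\tilde G=G_1^l$, and let $w=1^{l-|u|}u$. By proximality, $\psi(G_wG)/\varphi(G_wG)\to0$ as $l\to\infty$, uniformly in $G$. Fix $l$ so large that $\Psi_n(G_wG)\leq\frac m2P^nH(G_wG)$ for all $n$ and $G$. By invertibility $p_wH(G_wG)\geq cP^lH(G)$, so \eqref{psi} gives $m_{n+l}\leq m_n-cm/2$ for all $n$. This is absurd. Hence $m=0$ and $\int\psi\,d\omega^{*n}=o(P^n)$.

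By \eqref{DF} and the theorem of Ionescu-Tulcea and Marinescu (see \cite{HH}), the spectrum of $\LL$ on the circle of radius $P$ consists of finitely many semisimple eigenvalues of finite multiplicity, and the rest lies in a smaller disc. Taking $G$ with components of rank one shows that $\LL^n1\asymp P^n$. The Ces\`aro means of $P^{-n}\LL^n1$ thus converge to an eigenfunction $h>0$.

Suppose that $\LL F=zPF$ with $|z|=1$ and $F\neq0$. On the closed set where $|F/h|$ is largest, equality in the triangle inequality gives $(F/h)\circ G_i=zF/h$ for all $i$. This set is invariant, so by Lemma \ref{sim} it contains the attracting fixed point of $G_1$. Hence $z=1$ and $F$ does not vanish at that point. So the eigenspace is one-dimensional and the system is regular. The functional $\nu$ is positive, and for $F=|\eta|^a|\eta'|^{a'}$ we have $\sum_{u\in\mathcal F}\LL^{|u|}F>0$, whence $\nu(F)>0$.

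For $\delta_G$, normalise both leading eigenvalues to be $1$. Then $G^n$ tends to a pair $\pi$ of projections of rank one, $\psi(G^n)\to0$, and $\LL_G^nF\to\LL_\pi F$ uniformly. As $\LL_\pi$ has rank one, the same theorem gives regularity.
\end{proof}

\subsection{Perturbation theory}

We give systems the topology of convergence of exponents and weak convergence of measures, the supports lying in a fixed compact set.

\begin{prop}\label{pert}
Let $S_0$ be regular. There are $c,C,\kappa>0$, $r<P(S_0)$ and a neighbourhood of $S_0$ on which $P$ is continuous and the following hold.
\begin{enumerate}[(a)]
\item $\|\LL_S^n-P(S)^n\Pi_S\|_\alpha\leq Cr^n$, where $\Pi_S$ is a projection of rank one and norm at most $C$.
\item Every operator $\TT$ with $\|\TT-\LL_S\|_\alpha<c$ has a unique eigenvalue of maximal modulus. It is bounded by $C$ and holomorphic in $\TT$, and if $\TT$ is the operator of a system then it is the pressure of that system.
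\item $|P(S)-P(\tilde S)|\leq C\,|||\LL_S-\LL_{\tilde S}|||^\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{weak} the functions $(G,a,a')\mapsto\LL_GF(x)$ with $x\in X$ and $\|F\|_\alpha\leq1$ are equicontinuous, so $S\mapsto\LL_S$ is continuous for $|||\cdot|||$. Choose $n_0$ and $r_0<P(S_0)$ with $C\int\psi\,d\omega^{*n_0}<r_0^{n_0}$ at $S_0$, where $C$ is as in \eqref{DF}. This inequality persists nearby, and iteration gives
\[
\|\LL_S^nF\|_\infty\leq C^n\|F\|_\infty,\qquad\|\LL_S^nF\|_\alpha\leq Cr_0^n\|F\|_\alpha+C^n\|F\|_\infty .
\]
Together with compactness of $C^\alpha(X)\subset C^0(X)$, these are the hypotheses of the theorem of Keller and Liverani \cite[Theorem 1 and Corollary 1]{KL}. Take $r<P(S_0)$ larger than $r_0$ and than the rest of the spectrum of $\LL_{S_0}$, and a small disc $D$ about $P(S_0)$. That theorem states that for $S$ near $S_0$ the resolvent of $\LL_S$ is uniformly bounded on $\{|z|\geq r\}\setminus D$, and that the spectral projection for $D$ has rank one. By a Neumann series the same is true of $\TT$. For the operator of a system the eigenvalue in $D$ is real by symmetry, so it is the spectral radius. This proves (a) and (b).

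By (a) and \eqref{radius}, $P(S)=\ell(\LL_S^{n+1}1)/\ell(\LL_S^n1)+O(\tau^n)$ for some $\tau<1$. By telescoping, these ratios for $S$ and $\tilde S$ differ by at most $C^n|||\LL_S-\LL_{\tilde S}|||$. Optimising over $n$ gives (c), and hence continuity.
\end{proof}

The next result lets us carry regularity in the matrices from one choice of weights or exponents to another. The argument is the classical one of Bernstein for separately analytic functions; see \cite{Si}.

\begin{prop}\label{prop}
Let $S(y,u)$ be a continuous family of systems, with $y$ near $y_0\in\R^M$ and $u$ in a compact interval $I$. Suppose that $u\mapsto\LL_{S(y,u)}$ extends to an entire function, bounded on compact sets uniformly in $y$, and that $S(y_0,u)$ is regular for all $u\in I$. If the pressure is analytic (respectively smooth) near $(y_0,u_0)$ for one $u_0\in I$, then it extends to an analytic (respectively smooth) function on a neighbourhood of $\{y_0\}\times I$.
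\end{prop}

\begin{proof}
By Proposition \ref{pert}(b) and compactness, there are a cube $E$ centred at $y_0$ and a domain $\Omega\supset I$ such that the pressure extends to a bounded function on $E\times\Omega$ which is holomorphic in $u$. It is continuous by Vitali's theorem. Its Chebyshev coefficients $c_n(u)$ in the variable $y$ are holomorphic and uniformly bounded. If $E$ is small, they decay exponentially (respectively superpolynomially), uniformly on an interval containing $u_0$. By Lemma \ref{two} they do so uniformly on compact subsets of $\Omega$. Summing the series gives the result, with Cauchy's estimates controlling the derivatives in $u$.
\end{proof}

\section{Proofs of results}

Fix $k\in\{0,\dots,d-1\}$ and write $s=k+\theta$. Call a matrix \emph{biproximal} if it is $k$-proximal and $(k+1)$-proximal. The pressure $P(\B,s)$ is that of the system which gives unit weight to each $(B_i^{\wedge k},B_i^{\wedge(k+1)})$ and has exponents $(1-\theta,\theta)$. Multiplying $B_i$ by $p_i^{1/s}$ has the same effect as giving it the weight $p_i$. So analyticity of $P$ includes analyticity in the weights.

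We first show that stability means that certain matrix coefficients have no complex zeros, and deduce that it implies analyticity. For the converse we use Proposition \ref{prop} to move all the weight onto $A_1$. If $A_1$ is biproximal, a complex zero then appears as a branch point of a Taylor coefficient in the remaining weight. If $A_1$ acts as a rotation, the limit is a planar model which we show is not smooth. Contraction plays no role until \S\ref{final}.

\subsection{Stability and zeros of matrix coefficients}\label{zeros}

Let $U\subset\GL_d(\C)^N$ be an open ball on which $B_1$ is $j$-proximal. Put
\[
g_1=B_1^{\wedge j}/\lambda_1(B_1^{\wedge j}),\qquad g_i=B_i^{\wedge j}\quad(i\geq2).
\]
Then $g_1^n$ converges, exponentially fast and locally uniformly, to a projection $g_1^\infty=\xi\otimes\eta$ of rank one. Define
\[
f_{j,w}(\B)=\tr(g_1^\infty g_w)=\eta(g_w\xi).
\]
This function is holomorphic on $U$ and real on real tuples, and it is unchanged if letters $1$ are removed from either end of $w$. For fixed $B_1$ it is a homogeneous polynomial in $(B_2,\dots,B_N)$, equal to $1$ when these are identity matrices. In particular $f_{j,w}\not\equiv0$.

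\begin{lma}\label{stab}
Every non-empty product $B_w$ is $j$-proximal throughout $U$ if and only if no $f_{j,w}$ has a zero in $U$.
\end{lma}

\begin{proof}
We may assume that $1\leq j\leq d-1$. If all products are $j$-proximal, the leading eigenvalue of $g_wg_1^n$ is holomorphic and zero-free. It converges locally uniformly to $f_{j,w}$, which is therefore zero-free by Hurwitz's theorem.

For the converse fix a non-empty word $v$. Call $\B$ good if it is Zariski dense and $B_v$ is $j$-proximal. The polynomial map $\B\mapsto B_v$ is a submersion at the tuple of identity matrices, hence on a dense open set. With Lemma \ref{zar} this shows that good tuples are dense.

Let $\B,\tilde\B$ be good. By Lemma \ref{sim} there are words $x,y$ such that $\eta(g_x\xi_v)\neq0$ and $\eta_v(g_y\xi)\neq0$ at both tuples, where $\xi_v$ and $\eta_v$ are the leading eigenvector and eigencovector of $g_v$. The harmonic functions $\frac1n\log|f_{j,xv^ny}|$ are locally uniformly bounded above, and near $\B$ and $\tilde\B$ they converge to $\log|\lambda_1(g_v)|$. A subsequence therefore converges on $U$ to a harmonic function. This function is determined by its germ at $\B$, so it does not depend on $\tilde\B$. It thus equals $\log|\lambda_1(g_v)|$ on a dense set, and hence everywhere.

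Let $L_i$ be the logarithm of the spectral radius of $B_v^{\wedge i}$. Each $L_i$ is subharmonic, and we have just shown that $L_j$ is harmonic. So
\begin{equation}\label{super}
\log|\lambda_j(B_v)/\lambda_{j+1}(B_v)|=2L_j-L_{j-1}-L_{j+1}
\end{equation}
is superharmonic, non-negative and somewhere positive. It is therefore positive on $U$.
\end{proof}

Now let $U$ have real centre, with $B_1$ biproximal on $U$. For real $\B\in U$ put
\[
\Phi_w(\B,\theta)=|f_{k,w}(\B)|^{1-\theta}|f_{k+1,w}(\B)|^\theta .
\]
The singularities of finitely many such terms cannot cancel.

\begin{lma}\label{prony}
Let $W$ be a finite set of words and $\Theta\subset\C$ a disc with real centre $\theta_0$. If $\sum_{w\in W}\Phi_w$ extends holomorphically to $U\times\Theta$, then $f_{k,w}$ and $f_{k+1,w}$ have no zeros in $U$ for $w\in W$.
\end{lma}

\begin{proof}
Choose a real ball $O\subset U$ on which none of these functions vanishes, and on which any two of the functions $l_w=\log|f_{k+1,w}/f_{k,w}|$ either coincide or differ everywhere. Let $l_1,\dots,l_J$ be the distinct ones. The $n$-th derivative of the sum with respect to $\theta$ at $\theta_0$ is a holomorphic function $M_n$ on $U$. On $O$ we have $M_n=\sum_ic_il_i^n$ with positive functions $c_i$. The polynomial
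\[
Q(z)=\det\begin{pmatrix}M_0&\cdots&M_J\\ \vdots&&\vdots\\ M_{J-1}&\cdots&M_{2J-1}\\ 1&\cdots&z^J\end{pmatrix}
\]
has holomorphic coefficients. On $O$ it has positive leading coefficient and vanishes at every $l_i$.

The function $l_w$ continues analytically along all paths in $U\setminus\{f_{k,w}f_{k+1,w}=0\}$, and it remains a root of $Q$. So it has at most $J$ branches. If $f_{k+1,w}/f_{k,w}$ had a zero or a pole along a hypersurface, loops around that hypersurface would produce infinitely many branches. Hence $f_{k,w}$ and $f_{k+1,w}$ have the same zeros in $U$.

Suppose that there is such a zero. Fix $B_1$ at its value there, and choose a basis in which it is block diagonal with blocks of sizes $k,1,d-k-1$, in order of decreasing modulus of the eigenvalues. As polynomials in $B_2,\dots,B_N$, the two functions have a common non-constant factor $H$, which is homogeneous. Restrict to matrices $B_i=\diag(C_i,D_i)$ with $C_i$ of size $k+1$. There $f_{k+1,w}$ is a product of powers of the $\det C_i$, so $H$ is divisible by some $\det C_i$. Thus $H$ vanishes when $B_i=\diag(I_k,0)$ for all $i\geq2$. But $f_{k,w}=1$ at that point, a contradiction.
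\end{proof}

\subsection{Analyticity at stable tuples}

\begin{prop}\label{suff}
Let $\A$ be $k$-stable and $(k+1)$-stable, with $\A^{\wedge k}$ and $\A^{\wedge(k+1)}$ strongly irreducible. Then $P$ is analytic at $(\A,k+\theta_0)$ for every $\theta_0\in(0,1)$.
\end{prop}

\begin{proof}
Write $y=(\B,\theta)$, $y_0=(\A,\theta_0)$ and $P_0=P(y_0)$. Let $\xi,\eta$ and $\xi',\eta'$ be as in \S\ref{zeros} for $j=k$ and $j=k+1$. For real $y$ put
\[
Z_n(y)=\sum_{|w|=n}|\eta(B_w^{\wedge k}\xi)|^{1-\theta}|\eta'(B_w^{\wedge(k+1)}\xi')|^\theta=\LL^n\big(|\eta|^{1-\theta}|\eta'|^\theta\big)(\xi,\xi').
\]
By Lemma \ref{stab}, on a fixed complex ball about $\A$ each coefficient in this sum has the form $\pm\exp(Cn-H)$, where $H$ is holomorphic, has positive real part and is real on real tuples. By Schwarz's lemma $|\arg H|\leq\pi/3$ on the ball of half the radius. If $\theta$ and $1-\theta$ have arguments smaller than $\pi/6$ in absolute value, then $\theta H$ and $(1-\theta)H$ have positive real part there. So all $Z_n$ extend holomorphically to one complex neighbourhood of $y_0$, with $|Z_n|\leq C^n$.

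By Propositions \ref{gap} and \ref{pert}, for real $y$ near $y_0$ we have
\begin{equation}\label{Z}
Z_n(y)=b(y)P(y)^n+O(r^n),
\end{equation}
where $b$ is bounded, $b(y_0)>0$ and $r<P_0$. Choose $\tau<1$ with $r<\tau^4P_0$, and put $D_n=Z_{n+1}Z_{n-1}-Z_n^2$. Then $|D_n|\leq C(\tau^4P_0^2)^n$ at real points near $y_0$. Apply Lemma \ref{two} to $z\mapsto D_n(y+zv)$, with $y$ real and $v$ a real unit vector. Taking $\kappa$ close to $1$, we obtain $|D_n|\leq C(\tau^3P_0^2)^n$ on a complex neighbourhood of $y_0$.

Put $R_n=Z_n/Z_{n-1}$. Wherever $|Z_m|\geq(\tau P_0)^m$ for $m=n-1$ and $m=n$,
\[
|R_{n+1}-R_n|=\frac{|D_n|}{|Z_nZ_{n-1}|}\leq C'\tau^n .
\]
Let $\delta=(1-\tau)P_0/2$. By \eqref{Z} we can choose $n_0$ with $C'\sum_{n\geq n_0}\tau^n<\delta$ such that $|R_{n_0}-P_0|<\delta$ and $|Z_{n_0-1}|>(\tau P_0)^{n_0-1}$ at $y_0$, and hence on a complex ball about $y_0$. By induction $|R_n-P_0|<2\delta$ and $|Z_n|\geq(\tau P_0)^n$ on that ball for all $n\geq n_0$. So $R_n$ converges uniformly to a holomorphic function. At real points the lower bound on $|Z_n|$ forces $b(y)\neq0$, so the limit is $P(y)$.
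\end{proof}

\subsection{Expansion about a proximal generator}

\begin{prop}\label{nec}
Let $\A^{\wedge k}$ and $\A^{\wedge(k+1)}$ be strongly irreducible and let $A_1$ be biproximal. If $P$ is analytic at $(\A,k+\theta_0)$ for some $\theta_0\in(0,1)$, then $\A$ is $k$-stable and $(k+1)$-stable.
\end{prop}

\begin{proof}
Let $G_i$ be the pair formed by the maps $g_i$ of \S\ref{zeros} for $j=k$ and $j=k+1$. With $y=(\B,\theta)$ and $y_0=(\A,\theta_0)$, let $\zeta(y,\eps)$ be the pressure of $\delta_{G_1}+\eps\sum_{i\geq2}\delta_{G_i}$ with exponents $(1-\theta,\theta)$. By hypothesis it is analytic at $(y_0,\eps)$ for the value $\eps>0$ which matches the normalisation of $G_1$. By Proposition \ref{gap} the system is regular at $y_0$ for every $\eps\geq0$. So by Proposition \ref{prop}, $\zeta$ is analytic at $(y_0,0)$. We can therefore choose a complex ball $U$ about $\A$, on which $B_1$ is biproximal, and a disc $\Theta$ about $\theta_0$ such that
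\[
\zeta(y,\eps)=1+\sum_{m\geq1}\zeta_m(y)\eps^m
\]
with every $\zeta_m$ holomorphic on $U\times\Theta$. Let $\mathcal O$ be the algebra of functions on the real points of $U\times\Theta$ which extend holomorphically to $U\times\Theta$.

\emph{Step 1: a formula for the coefficients.} Fix a real $y$. Put $\KK=\sum_{i\geq2}\LL_{G_i}$ and $e=|\eta|^{1-\theta}|\eta'|^\theta$. The leading projection of $\LL_{G_1}$ is $\Pi=\LL_{G_1^\infty}$, and $\Pi F=F(\xi,\xi')e$. For small $\eps$ let $h$ be the leading eigenfunction of $\LL_{G_1}+\eps\KK$, with $h(\xi,\xi')=1$. Applying $\Pi$ and $1-\Pi$ to the eigenvalue equation gives
\[
\zeta=1+\eps(\KK h)(\xi,\xi'),\qquad h=e+\eps R(\zeta)\KK h,\qquad R(\zeta)=\sum_{n\geq0}\zeta^{-n-1}(\LL_{G_1}^n-\Pi).
\]
Hence $\zeta=1+\sum_{m\geq1}\eps^mT_m(\zeta)$, where $T_m(\zeta)=\big(\KK(R(\zeta)\KK)^{m-1}e\big)(\xi,\xi')$. Comparing coefficients,
\begin{equation}\label{coef}
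\zeta_m-T_m(1)\text{ is a polynomial in the }\zeta_l\text{ and }T_l^{(i)}(1)\text{ with }l<m.
\end{equation}

Let $W_m$ be the set of words $i_11^{n_1}i_2\cdots1^{n_{m-1}}i_m$ with all $i_l\geq2$ and $n_l\geq0$. Let $\overline W_m$ be its compactification in which $n_l=\infty$ is allowed. The definitions of $f_{j,w}$ and $\Phi_w$ extend to $\overline W_m$ by means of $g_1^\infty$. For $J\subset\{1,\dots,m-1\}$ let $w^J$ be obtained from $w$ by setting $n_l=\infty$ for $l\in J$. Expanding $R(\zeta)$ gives
\begin{equation}\label{cluster}
T_m(\zeta)=\sum_{w\in W_m}\zeta^{1-|w|}\Delta_w,\qquad\Delta_w=\sum_J(-1)^{|J|}\Phi_{w^J}.
\end{equation}

\emph{Step 2: induction on $m$.} We claim that $f_{k,w}$ and $f_{k+1,w}$ have no zeros in $U$ for $w\in W_m$, and that $T_m^{(i)}(1)\in\mathcal O$ for all $i$. Suppose that this holds for all smaller values of $m$. Then $T_m(1)\in\mathcal O$ by \eqref{coef}.

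Let $U'$ be a strictly smaller ball concentric with $U$, and let $j\in\{k,k+1\}$. The map $w\mapsto f_{j,w}$ is continuous from $\overline W_m$ to $C(\overline{U'})$. If some $n_l=\infty$, then $f_{j,w}$ is a product of coefficients of lower order, and so has no zero in $U$. By compactness there is a finite set $W\subset W_m$ such that $|f_{j,w}|\geq c$ on $U'$ for all $w\in\overline W_m\setminus W$ and both $j$. For these $w$ the branches of $\log(\pm f_{j,w})$ which are real at $\A$ depend continuously on $w$. They are therefore uniformly bounded on $U'$, and they extend $\Phi_w$ holomorphically to $U'\times\Theta$.

Let $w\in W_m\setminus W$, and let $n_l$ be its largest exponent. For $l\notin J$ the coefficients of $w^J$ and $w^{J\cup\{l\}}$ differ by $O(\delta^{n_l})$ on $U'$, with $\delta<1$. Pairing the terms of $\Delta_w$ in this way gives $|\Delta_w|\leq C\delta^{|w|/m}$ on $U'\times\Theta$. The number of words of a given length in $W_m$ grows polynomially. So \eqref{cluster} shows that, up to a function holomorphic on $U'\times\Theta$, each $T_m^{(i)}(1)$ is a linear combination of the $\Phi_w$ with $w\in W$, and $T_m(1)$ is their sum.

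Since $T_m(1)\in\mathcal O$, Lemma \ref{prony} shows that the coefficients of the words in $W$ have no zeros in $U'$ either. Hence every $T_m^{(i)}(1)$ extends to $U'\times\Theta$. As $U'$ was arbitrary, the claim follows.

Thus no $f_{k,w}$ or $f_{k+1,w}$ vanishes in $U$, and Lemma \ref{stab} completes the proof.
\end{proof}

\subsection{A planar pressure which is not smooth}

Let $R_\vartheta$ be the rotation of $\R^2$ through the angle $\vartheta$, and let $D_\beta=\diag(1,\beta)$. For $M\in\GL_2(\R)$, $t>0$ and an integer $q$, define
\[
\varrho_q(M,t)=\lim_{n\to\infty}\Big(\sum_{0\leq l_1,\dots,l_n<q}\|R_{\pi l_1/q}M\cdots R_{\pi l_n/q}M\|^t\Big)^{1/n}.
\]
This is the pressure of a system with $V=\R^2$ and trivial second component. If $q\geq3$ and $M=D_\beta$ with $0<|\beta|<1$, then Proposition \ref{gap} applies. Indeed $D_\beta$ is proximal, any finite invariant set of lines must consist of coordinate axes, and $R_{\pi/q}$ preserves no such set. The next proof is a higher-order version of Halperin's argument \cite{ST,BD}.

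\begin{lma}\label{planar}
If $\pi/q<|\beta_0|<1$ and $t_0>0$, then $(\beta,t)\mapsto\varrho_q(D_\beta,t)$ is not smooth on any neighbourhood of $(\beta_0,t_0)$.
\end{lma}

\begin{proof}
Suppose that it is. Write $\varrho=\varrho_q(D_\beta,t)$ and $B_l=R_{\pi l/q}D_\beta$ for $0\leq l<q$.

\emph{Step 1: a vanishing trace.} Choose $\vartheta=\pi l/q$ with $0<|\cos\vartheta|\leq\pi/q$. For $\beta$ near $\beta_0$ the matrix $T=|\beta|^{-1}B_lB_0$ has determinant $1$ and trace
\[
2\cos\gamma(\beta)=(|\beta|^{-1}+|\beta|)\cos\vartheta\in(-2,2),
\]
and $\gamma'\neq0$. The upper left entry of $T^m$ is $\cos m\gamma+b(\beta)\sin m\gamma$, with $b$ analytic and independent of $m$. For large $m$ it has a simple zero $\beta_1$ as close to $\beta_0$ as we wish. Fix such $m$ and $\beta_1$. By Proposition \ref{prop} with $u=t$, the function $\beta\mapsto\varrho$ is smooth near $\beta_1$ for \emph{every} $t>0$.

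Fix $|\beta_1|<b_1<\kappa<1$ and a small closed complex disc $\Delta\subset\{0<|\beta|<b_1\}$ about $\beta_1$. For large $n$, the trace of $(B_lB_0)^mB_0^{2n-2m}$ has a real zero within $O(\kappa^{2n})$ of $\beta_1$, at which its derivative is bounded away from $0$.

Conjugate all the matrices by $D_\kappa$. This changes neither $\varrho$ nor the traces, and now $B_l=D_\kappa R_{\pi l/q}D_{\beta/\kappa}$. So $\|B_0\|=1$ and $\|B_l\|\leq c_0<1$ for $l\neq0$, uniformly on $\Delta$. Define $\eps$ by $e^\eps=1+qc_0^{t-2}$, so that
\begin{equation}\label{small}
\sum_{|w|=n}\sup_\Delta\|B_w\|^{t-2}\leq e^{\eps n},\qquad 1\leq\varrho\leq e^\eps .
\end{equation}
We take for $t$ a large odd integer. In particular we may assume that $2\eps(t+1)<\log(1/\kappa)$.

\emph{Step 2: a trace formula.} We show that, uniformly for real $\beta\in\Delta$,
\begin{equation}\label{trace}
\Lambda_n(\beta):=\sum_{|w|=2n}|\tr B_w|^t=\varrho^{2n}+O(\kappa^ne^{2\eps n}).
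\end{equation}
In this step we use the Banach space of even $C^1$ functions on $\R^2$, homogeneous of degree $t$, with norm $\|F\|=\sup_{|x|\leq1}|\nabla F|$. Then $\|F\circ B\|\leq\|B\|^t\|F\|$. Moreover, with an absolute constant,
\begin{equation}\label{C1}
\|F\circ D_b-F\circ D_0\|\leq Ct|b|\,\|F\|\qquad(|b|\leq1).
\end{equation}
To see this, let $\|F\|=1$, $K=F\circ D_b-F\circ D_0$, $|x|\leq1$ and $y=D_bx$. Then $|K|,|\partial_2K|\leq|b||y|$ and $|\partial_1K|\leq2|y|$. Euler's identity gives $|x_1\partial_1K|\leq(t+1)|b||y|$. Since $|y|\leq2\max(|x_1|,|b|)$, one of these two bounds on $\partial_1K$ yields \eqref{C1}.

By \eqref{C1}, the $n$-th power of $F\mapsto F\circ B_0$ is within $Ctb_1^n$ of the projection $F\mapsto F\circ D_0$, which has rank one. Its resolvent is therefore $O(t)$ on $\{|z|\geq\kappa,\ |z-1|\geq(1-\kappa)/2\}$. The operator $\LL F=\sum_lF\circ B_l$ differs from it by at most $qc_0^t$, and has spectral radius $\varrho$. So for large $t$,
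\[
\LL^nF=\varrho^n\nu(F)h+O(\kappa^n\|F\|),\qquad\nu(h)=1,
\]
with $h$ and $\nu$ bounded uniformly in $\beta$. From now on $t$ is fixed, and constants may depend on it.

If $Y=x\otimes\eta$ has rank one, then $\tr(YB_v)=\eta(B_vx)$ and $\nu(h\circ Y)=h(x)\nu(|\eta|^t)$. Hence for such $Y$
\[
\sum_{|v|=n}|\tr(YB_v)|^t=\varrho^n\nu(h\circ Y)+O\big(\kappa^n\|Y\|^t+e^{\eps n}|\det Y|\,\|Y\|^{t-2}\big).
\]
The same estimate holds for every $Y$. Indeed, replacing the smaller singular value of $Y$ by zero changes each side by at most the second error term, by \eqref{small} and \eqref{C1}. Summing over $Y=B_u$ with $|u|=n$ gives \eqref{trace}.

\emph{Step 3: positivity.} Since $t$ is odd, every non-zero real polynomial $p$ satisfies
\[
(|p|^t)^{(t+1)}=\operatorname{sgn}(p)\,(p^t)^{(t+1)}+2\,t!\sum_{p(x)=0}|p'(x)|^t\delta_x
\]
in the sense of distributions. By \eqref{small} and Cauchy's estimates, near $\beta_1$ the distribution $\Lambda_n^{(t+1)}$ is therefore a positive measure plus a function of size $O(e^{2\eps n})$. By Step 1 the measure has an atom of mass at least $c$ within $O(\kappa^{2n})$ of $\beta_1$.

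Let $\chi\geq0$ be smooth, compactly supported and equal to $1$ near $0$. Put $r=\kappa^{n/(t+1)}$ and $\chi_r(\beta)=\chi((\beta-\beta_1)/r)$. For large $n$,
\[
\int\Lambda_n\chi_r^{(t+1)}\,d\beta\geq c-Cre^{2\eps n}.
\]
On the other hand, \eqref{trace} and the smoothness of $\varrho$ bound this integral by
\[
Crn^{t+1}e^{2\eps n}+Cr^{-t}\kappa^ne^{2\eps n}\leq Cn^{t+1}re^{2\eps n}.
\]
Since $re^{2\eps n}\to0$ exponentially, this is a contradiction.
\end{proof}

\subsection{Generators with non-real eigenvalues}

\begin{prop}\label{rot}
Suppose that $\lambda_{k+1}(A_1)$ is simple and not real, and that only its conjugate shares its modulus. Then $P$ is not analytic at $(\A,k+\theta_0)$ for any $\theta_0\in(0,1)$.
\end{prop}

\begin{proof}
Suppose that it is. Both this assumption and the hypothesis survive small perturbations, so by Lemma \ref{zar} we may take $(A_1,A_2)$ to be Zariski dense. Proposition \ref{prop}, with weights $(1,1,u,\dots,u)$ and $0\leq u\leq1$, shows that the pressure of pairs is analytic at $((A_1,A_2),k+\theta_0)$. We may therefore assume that $N=2$.

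\emph{Step 1: choice of the pair.} The two conjugate eigenvalues occupy positions $j$ and $j+1$, where $\{j,j'\}=\{k,k+1\}$. The matrix $A_1$ is $j'$-proximal. Take $V=\wedge^j\R^d$ and $V'=\wedge^{j'}\R^d$, and call the corresponding exponents $t$ and $1-t$. After conjugation $A_1=\diag(A',\rho R_\vartheta,A'')$, where $A'$ carries the first $j-1$ eigenvalues.

Let $\mathsf p$ be the pair of coordinate projections onto the plane $W=e_1\wedge\dots\wedge e_{j-1}\wedge\operatorname{span}(e_j,e_{j+1})$ and onto the line through $e_1\wedge\dots\wedge e_{j'}$. Let $G_1$ be $(A_1^{\wedge j},A_1^{\wedge j'})$ with each component divided by its spectral radius. Then $G_1$ commutes with $\mathsf p$, acts on its range as $(\pm R_\vartheta,\pm1)$, and
\begin{equation}\label{conv}
\|G_1^n-G_1^n\mathsf p\|\leq C\delta^n\qquad\text{for some }\delta<1.
\end{equation}
For a matrix $B$ put $G_2=(B^{\wedge j},B^{\wedge j'})$. Let $(M(B),m(B))$ be the restriction of $\mathsf pG_2$ to the range of $\mathsf p$, so that $M(B)$ is a $2\times2$ matrix and $m(B)$ is a number. Multiplying $B$ on the left by $\diag(I,K,I)$ replaces $M(B)$ by $KM(B)$. Hence $M$ is a submersion wherever $M(B)$ is invertible.

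Perturb $A_2$ so that $m(A_2)\neq0$ and the ratio $b=\sigma_2/\sigma_1$ for $M(A_2)$ lies in $(0,1)$. Let $q>\pi/b$ be a large prime. Move $\vartheta$ to the nearest multiple of $\pi/q$. Then multiply $A_2$ by a rotation through at most $\pi/q$ so that $R_{\pi l/q}M(A_2)$ is symmetric for some $l$. For large $q$ these changes preserve analyticity and Zariski density. From now on $A_1$ is fixed, and $y=(B,t)$ varies near the point $y_0=(A_2,t_0)$, where $t_0$ corresponds to $\theta_0$.

The function $\varrho_q(M,t)$ is homogeneous in $M$, and is unchanged when $M$ is multiplied by $R_{\pi/q}$ or conjugated by a rotation. These operations take $M(A_2)$ to $D_{\pm b}$. So by Lemma \ref{planar} we obtain a contradiction once we prove that $\varrho_q(M(B),t)$ is smooth near $y_0$.

\emph{Step 2: inducing on the second letter.} For $0<z<1$ put
\[
\omega_z=(1-z)\sum_{n\geq0}z^n\delta_{G_2G_1^n},\qquad\text{and put}\qquad\omega_1=\frac1{2q}\sum_{n=0}^{2q-1}\delta_{G_2G_1^n\mathsf p}.
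\]
Denote their operators by $\TT_z$ and their pressures by $\mu(y,z)$. By \eqref{conv}, $\omega_z\to\omega_1$ as $z\to1$.

We have $\TT_1=\mathcal J\mathcal S$, where $\mathcal SF$ is the restriction of $\frac1{2q}\sum_nF\circ G_2G_1^n$ to the range of $\mathsf p$, and $\mathcal J$ is composition with $\mathsf p$. The operator $\mathcal S\mathcal J$ is $|m(B)|^{1-t}/q$ times the operator of the planar tuple $(M(B)R_{\pi l/q})_{0\leq l<q}$. This tuple is conjugate to the one defining $\varrho_q(M(B),t)$, and is regular at $y_0$. The two operators have the same non-zero spectrum with the same multiplicities, and the values of $\psi$ on corresponding products are comparable. Hence $\omega_1$ is regular at $y_0$, and
\[
\mu(y,1)=|m(B)|^{1-t}\varrho_q(M(B),t)/q .
\]
It remains to show that $\mu(\cdot,1)$ is smooth near $y_0$. Choose $z_0<1$ and a cube $E$ centred at $y_0$ such that the systems with $y\in E$ and $z_0\leq z\leq1$ lie in the neighbourhood given by Proposition \ref{pert}.

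Let $\zeta(y,\eps)$ be the pressure of $\delta_{G_1}+\eps\delta_{G_2}$, with eigenfunction $h>0$ and eigenfunctional $\nu$. By Propositions \ref{gap} and \ref{prop}, $\zeta$ is analytic at $(y_0,\eps)$ for every $\eps>0$, and $\partial_\eps\zeta=\nu(\LL_{G_2}h)>0$. Since $\zeta\geq1$, upper semicontinuity gives $\zeta\to1$ as $\eps\to0$, and clearly $\zeta\to\infty$ as $\eps\to\infty$. So the equation $\zeta=1/z$ defines an analytic function $\eps(y,z)$ near $(y_0,z_0)$. From $(1-z\LL_{G_1})h=z\eps\LL_{G_2}h$ we get
\[
\TT_zh=(1-z)(1-z\LL_{G_1})^{-1}\LL_{G_2}h=\frac{1-z}{z\eps}\,h .
\]
As $h>0$, it follows that $\mu=(1-z)/(z\eps)$. Thus $\mu$ is analytic near $E\times\{z_0\}$ after shrinking $E$.

\emph{Step 3: approaching $z=1$.} By \eqref{DF} the operators $\LL_{G_2G_1^n}$ and $\LL_{G_2G_1^n\mathsf p}$ are uniformly bounded on $C^\alpha(X)$. So for real $x<1$ and complex $z$ with $|z-x|\leq(1-x)/2$ we have $\|\TT_z-\TT_x\|_\alpha\leq C|z-x|/(1-x)$. By Proposition \ref{pert}(b), $\mu(y,\cdot)$ extends to a holomorphic function, bounded uniformly in $y\in E$, on
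\[
\Omega=\bigcup_{z_0\leq x<1}\{z:|z-x|<c_1(1-x)\}
\]
for some $c_1>0$. Let $c_n(z)$ be its Chebyshev coefficients on $E$, scaled by a constant so that $|c_n|\leq1$.

Put $J_0=[z_0,(1+z_0)/2]$, and let $J_l$ be the image of $J_0$ under the $l$-th iterate of $z\mapsto(1+z)/2$. By Step 2 and Lemma \ref{two}, $c_n$ decays exponentially on $J_0$. The map $z\mapsto(1+z)/2$ sends $\Omega$ into itself, so Lemma \ref{two} gives $\sup_{J_{l+1}}|c_n|\leq(\sup_{J_l}|c_n|)^\kappa$ with $\kappa$ independent of $l$. Hence for some $\gamma>0$,
\begin{equation}\label{sector}
|c_n(z)|\leq C\exp\big(-c|n|(1-z)^\gamma\big)\qquad(z_0\leq z<1).
\end{equation}

For a large integer $L$, modify $\omega_z$ by replacing $G_1^n$ with $G_1^n\mathsf p$ for all $n\geq L$. The new operator is
\[
\TT_z^L=\frac{1-z}{1-z^{2q}}\sum_{n<2q}z^n\LL_{G_2G_1^n\mathsf p}+(1-z)\sum_{n<L}z^n\big(\LL_{G_2G_1^n}-\LL_{G_2G_1^n\mathsf p}\big).
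\]
It is holomorphic in $z$ for $|1-z|\leq1/L$, and there $\|\TT_z^L-\TT_1\|_\alpha\leq CL|1-z|$. Its leading eigenvalue $\mu^L(y,z)$ is therefore holomorphic and uniformly bounded on a disc $|1-z|<3c_2/L$, with $c_2$ independent of $L$. Also $\mu^L(y,1)=\mu(y,1)$.

On the real segment $c_2/L\leq1-z\leq2c_2/L$ we have $|\mu^L-\mu|\leq Ce^{-cL}$, by \eqref{weak}, \eqref{conv} and Proposition \ref{pert}(c). Together with \eqref{sector} this bounds the Chebyshev coefficients of $\mu^L$ on the segment. Applying Lemma \ref{two} on the rescaled disc, we find $\kappa>0$ independent of $L$ such that
\[
|c_n(1)|\leq C\big(\exp(-c|n|L^{-\gamma})+e^{-cL}\big)^{\kappa}.
\]
Taking $L=\lceil|n|^{1/(1+\gamma)}\rceil$ shows that $c_n(1)$ decays superpolynomially. So $\mu(\cdot,1)$ is smooth near $y_0$, as required.
\end{proof}

\subsection{Proofs of main results}\label{final}

\begin{lma}\label{ift}
Let $\A$ be contracting. The affinity dimension is analytic at $\A$ if and only if $P$ is analytic at $(\A,\dim\A)$.
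\end{lma}

\begin{proof}
For $\eps>0$ we have $\phi^s\sigma_d^\eps\leq\phi^{s+\eps}\leq\phi^s\sigma_1^\eps$. So the difference quotients of $s\mapsto\log P(\A,s)$ lie between two negative constants. If $P$ is analytic, the implicit function theorem therefore applies. Conversely, $P(e^u\B,s)=e^{us}P(\B,s)$, so $u\mapsto\dim(e^u\B)$ is inverse to the locally Lipschitz map $s\mapsto-s^{-1}\log P(\B,s)$. If the dimension is analytic, its derivative in $u$ is thus non-zero, and the inverse function theorem shows that $P$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
By Lemma \ref{ift}, $P$ is analytic at $(\B,s)$ for all $\B$ near $\A$.

Suppose first that $s=k$ is an integer, and take $\B$ Zariski dense. A familiar argument shows that $P(\B,\cdot)$ has a corner at $k$. For a shift-invariant measure $\mu$ let $h(\mu)$ be its entropy and $\chi_1(\mu)\geq\dots\geq\chi_d(\mu)$ its Lyapunov exponents. By \cite{Ka}, $\log P(\B,t)$ is the maximum of $h(\mu)+\lim\frac1n\int\log\phi^t(B_{i_1\cdots i_n})\,d\mu$. Let $\mu_t$ attain this maximum. The measure $\mu_k$ is unique by \cite{FK}. Proposition \ref{gap}, with $V=\wedge^k\R^d$ and $a=1$, shows that $\phi^k(\sigma_{k+1}/\sigma_k)^\alpha$ has strictly smaller pressure than $\phi^k$. Hence $\chi_k(\mu_k)>\chi_{k+1}(\mu_k)$.

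The entropy and each sum $\chi_1+\dots+\chi_i$ are upper semicontinuous. So as $t\to k$ we have $\mu_t\to\mu_k$, and $(\chi_1+\dots+\chi_k)(\mu_t)$ converges to its value at $\mu_k$. Consequently $\limsup\chi_{k+1}(\mu_t)\leq\chi_{k+1}(\mu_k)$ and $\liminf\chi_k(\mu_t)\geq\chi_k(\mu_k)$. Now $\log P(\B,t)-\log P(\B,k)$ is at most $(t-k)\chi_{k+1}(\mu_t)$ for $k<t<k+1$, and at most $(t-k)\chi_k(\mu_t)$ for $k-1<t<k$. The derivative at $k$ would thus be at most $\chi_{k+1}(\mu_k)$ and at least $\chi_k(\mu_k)$, which is impossible.

So $k<s<k+1$ for some $k$. Suppose that a generator, say $A_1$, is not biproximal. If it is scalar, multiply it by a non-trivial unipotent matrix close to the identity, which leaves its eigenvalues unchanged. By Lemma \ref{zar} we can perturb $A_2$ so that the tuple is Zariski dense, and so that the eigenvalues of $A_2$ are simple and have distinct moduli apart from conjugate pairs. Proposition \ref{rot}, applied to the second letter, shows that $\lambda_{k+1}(A_2)$ is real. So $A_2$ is biproximal. Proposition \ref{nec}, applied to the second letter, shows that the perturbed tuple is $k$-stable and $(k+1)$-stable. But then $A_1$ is biproximal, a contradiction.
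\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{ift} shows that (i) and (ii) are equivalent, and (iii) implies (ii) by Proposition \ref{suff}. If (i) and (ii) hold, then $A_1$ is biproximal by Theorem \ref{gen}, and Proposition \ref{nec} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
Let $1\leq j\leq d-1$. Domination is an open condition, with locally uniform constants \cite{BG}. This remains true for complex tuples, as one sees by identifying $\C^d$ with $\R^{2d}$. Applying the definition to powers of a word shows that
\[
u_w(\B):=\log|\lambda_j(B_w)/\lambda_{j+1}(B_w)|\geq c|w|
\]
on a complex neighbourhood of any $j$-dominated tuple. So domination implies stability.

(a) Let $\A$ be $j$-stable, and let $U$ be a small complex ball centred at $\A$. By \eqref{super} each $u_w$ is positive and superharmonic on $U$. By hypothesis there is a non-empty open subset of $U$ on which $u_w\geq c|w|$ for all $w$. The mean value inequality gives $u_w(\A)\geq c'|w|$ for all $w$. Kassel and Potrie proved that such a uniform gap on periodic orbits implies $j$-domination \cite[Theorem 1.1 and the discussion following it]{KP}.

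(b) Rescaling the matrices affects neither property. So we may choose $\I_0\subset\I$ containing $1$, with one index from each class of proportional matrices, and assume that each $i\in\I_0$ has a twin $i'\notin\I_0$ with $A_{i'}=A_i$. It suffices to consider words $w=i_1\cdots i_n$ over $\I_0$. Let $\R^d=E^+\oplus E^-$ be the invariant splitting for $A_1$ in which $E^+$ carries the first $j$ eigenvalues. For $1\leq p\leq n$ put
\[
E_p^+=A_{i_{p+1}\cdots i_n}E^+,\qquad E_p^-=(A_{i_1\cdots i_p})^{-1}E^- .
\]
Take $m$ positions carrying the same letter $i$, and a matrix $Y$ with $\|Y\|\leq1$. Let $f(z)$ be obtained from $f_{j,w}(\A)$ by inserting the factor $I+zY$ after each of these positions. Up to a non-zero constant, this is the coefficient of the word with $i'$ in those positions, evaluated at $B_{i'}=A_i(I+zY)$. By Lemma \ref{stab}, the polynomial $f$ has no zeros in a disc $|z|<r$ which is independent of all choices. Its degree is at most $jm$, so $|(\log f)''(0)|\leq jm/r^2$.

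When $m=1$, the absence of zeros says that $(I+zY)E_p^+\cap E_p^-=\{0\}$. So the projections $\Pi_p$ onto $E_p^+$ along $E_p^-$ are uniformly bounded. For $p<p'$ write $A=A_{i_{p+1}\cdots i_{p'}}$ and
\[
\gamma(p,p')=\|A|_{E_{p'}^-}\|\,\|A^{-1}|_{E_p^+}\|,\qquad Q_{p,p'}(Y)=\tr\big(\Pi_pYA(I-\Pi_{p'})Y\Pi_{p'}A^{-1}\big).
\]
If we insert $I+zY$ at $p$ and $I+z'Y$ at $p'$, the coefficient is proportional to the determinant of $\Pi_p(I+zY)A(I+z'Y)|_{E_{p'}^+}$. The mixed derivative of its logarithm at the origin is $Q_{p,p'}(Y)$. The unmixed second derivatives are bounded, by the case $m=1$. Summing over pairs of the chosen positions, we obtain
\begin{equation}\label{pairs}
\Big\|\sum_{p<p'}Q_{p,p'}\Big\|\leq Cm .
\end{equation}

Colour each position $p$ by its letter and by the approximate value of $\Pi_p$. With a bounded number of colours we can ensure that $E_p^-$ and $E_{p'}^+$ are uniformly transverse whenever $p$ and $p'$ have the same colour. Then $Y$ can be prescribed independently on these two spaces, so $\|Q_{p,p'}\|\asymp\gamma(p,p')$. By \eqref{pairs} with $m=2$, $\gamma$ is bounded on such pairs. Any interval splits into boundedly many single steps and intervals with equally coloured ends, by repeatedly passing to the last occurrence of the current colour. Since $\gamma$ is submultiplicative, it is bounded on all intervals.

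Suppose that $\gamma>1/2$ on arbitrarily long intervals. Then $\gamma$ is bounded below on all their subintervals. For any $m$, Ramsey's theorem now gives $m$ positions of one colour whose forms $Q_{p,p'}$ all lie within $c/2$ of a single form of norm at least $c$, with $c$ independent of $m$. This contradicts \eqref{pairs} when $m$ is large. Hence $\gamma\leq1/2$ on all sufficiently long intervals, and so $\gamma$ decays exponentially. As $\sigma_{j+1}(A)/\sigma_j(A)\leq\gamma(p,p')$, the tuple is $j$-dominated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordom}]
By Theorem \ref{dom}, condition (iii) of Theorem \ref{main} is equivalent in both cases to $\A\in\mathcal D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corhd}]
Strong separation is an open condition, and so is Zariski density by Lemma \ref{zar}. Theorem \ref{lpz} therefore gives $\hd F_\B=\dim\B$ for all $\B$ near $\A$. The result follows from Theorem \ref{gen} if $s$ is an integer, and from Theorem \ref{main} otherwise.
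\end{proof}

\end{document}
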